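\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\begin{document}

\title[The symplectic Hirzebruch problem in dimension eight]{The symplectic Hirzebruch problem in dimension eight for two-tori and circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the isotropy data, (equivariant) cohomology rings and (equivariant) Chern classes of all effective Hamiltonian $T^2$-actions on closed symplectic $8$-manifolds with $b_2=1$. They are those of four explicit Fano $4$-folds. Godinho, Lindsay and Sabatini proved this when the fixed points are isolated and $b_4=2$; we need neither assumption. We obtain the same list for circle actions with isolated fixed points whenever $b_4\le 2$ or the index is not one. In particular, this covers every Hamiltonian circle action with six fixed points in dimension eight.
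\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hirzebruch asked for a list of the compactifications of $\C^n$ with second Betti number one \cite[Problem 27]{Hi}. By \cite{BB}, every smooth projective variety carrying a $\C^*$-action with finitely many fixed points compactifies affine space. This led Godinho, Lindsay and Sabatini \cite{GLS} to a symplectic form of the problem for $n=4$: describe the closed symplectic $8$-manifolds $(M,\omega)$ with $b_2(M)=1$ that carry a Hamiltonian torus action with isolated fixed points.

The divisibility $k_0$ of $c_1$ in $H^2(M;\Z)$ modulo torsion is called the \textbf{index}. The known examples are the projective space $\CP^4$, the quadric $Q=Gr(2,4)$, the quintic del Pezzo fourfold $W$ and the Fano--Mukai fourfold $V$ of genus $10$. They carry actions of tori of dimensions $4,3,2,2$ (see \cite[Section 5]{GLS}). We call them, with these actions and their restrictions to subtori, the \textbf{models}.

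\begin{table}[h]
\begin{tabular}{|c||c|c|c|c|}
\hline
 & $\CP^4$ & $Q$ & $W$ & $V$\\ \hline
$k_0$ & 5 & 4 & 3 & 2\\ \hline
$b_4$ & 1 & 2 & 2 & 2\\ \hline
$c_1^4$ & 625 & 512 & 405 & 288\\ \hline
\end{tabular}
\medskip
\caption{Invariants of the models.}
\end{table}

A circle action with isolated fixed points and $b_2=b_4=1$ has the weights of $\CP^4$. Godinho and Sabatini \cite{GS} showed this by an enumeration which requires a positive multigraph, and Jang and Tolman \cite{JT} then proved that such a multigraph exists. The Main Theorem of \cite{GLS} treats $b_4=2$: a $T^2$-action with six fixed points has the invariants of $Q$, $W$ or $V$. For circle actions with six fixed points, positivity was left open there. Larger values of $b_4$ were excluded only when $k_0>1$ and a positive multigraph is assumed to exist \cite[Theorem 1.3 and Section 4.2]{GLS}.

More recently, Lindsay has studied semi-free actions \cite{L1}, and $\C^*$-actions on prime Fano fourfolds with a fixed component of complex dimension at least two \cite{L2}. Holmes \cite{Ho} has classified the Hamiltonian GKM graphs whose pseudoindex is at least the complex dimension, which in our setting covers GKM actions with $k_0\ge4$.

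\subsection{Main results}
All manifolds are connected. By the \textbf{isotropy data} of an action we mean its fixed components with their equivariant normal bundles. For isolated fixed points these are just the weights. Our main result solves the problem for two-dimensional tori, with no hypothesis on $b_4$, on the index, or on the fixed set.

\begin{maintheorem}
Let $(M,\omega)$ be a closed symplectic $8$-manifold with $b_2(M)=1$ and an effective Hamiltonian $T^2$-action. Then $b_4(M)\le2$ and $2\le k_0\le5$. The isotropy data, the integral (equivariant) cohomology ring and the (equivariant) Chern classes of $M$ are those of a $T^2$-action on the model of index $k_0$.
\end{maintheorem}

For circle actions we prove the following.

\begin{theorem}\label{thm:circle}
Let $(M,\omega)$ be a closed symplectic $8$-manifold with $b_2(M)=1$ and an effective Hamiltonian circle action with isolated fixed points.
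\begin{enumerate}
\item If $k_0\ge2$, then $b_4(M)\le2$.
\item If $b_4(M)\le2$, then $2\le k_0\le5$, and the weights, the integral (equivariant) cohomology ring and the (equivariant) Chern classes are those of a circle action on the model of index $k_0$.
\item If $k_0=1$, then $3\le b_4(M)\le11$.
\end{enumerate}
\end{theorem}

Six fixed points in dimension eight force $(b_2,b_4)=(1,2)$. Hence:

\begin{cor}
The Main Theorem of \cite{GLS} holds with $T^2$ replaced by $S^1$.
\end{cor}

There are three main steps. In Section~\ref{sec:pos} we show that a positive multigraph always exists. In Section~\ref{sec:two} we bound $b_4$ in index two, using the rigidity of the Dirac operator twisted by the tangent bundle. In Section~\ref{sec:one} we exclude index one for $T^2$-actions through the plane geometry of the moment polygon. The last two steps start from a largest weight, an idea used in \cite{T,Li}.

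These three steps use no computer, and so neither does the proof of the inequalities $b_4\le2$ and $k_0\ge2$ in the Main Theorem, or of Theorem~\ref{thm:circle}(1). Once we are reduced to five or six fixed points, we identify the weights by quoting the computer-assisted enumerations of \cite{GS,GLS}, which are stated in Theorem~\ref{thm:known}.

We have not been able to decide whether case (3) of Theorem~\ref{thm:circle} occurs. It is the only case of the problem that remains.

\begin{question}
Can a closed symplectic $8$-manifold with $b_2=1$ and index one carry a Hamiltonian circle action with isolated fixed points?
\end{question}

\section{Preliminaries}

\subsection{Hamiltonian actions with $b_2=1$}
Throughout, $(M,\omega)$ is a closed symplectic $8$-manifold with $b_2(M)=1$, and a torus $T$ acts effectively with moment map $\psi$. We put $b=b_4(M)$, and rescale $\omega$ so that $x=[\omega]$ generates $H^2(M;\Z)$ modulo torsion. We use the sign conventions of \cite{GLS}.

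Let $F$ be a closed invariant symplectic submanifold with $c_1(F)=\kappa\, x|_F$. The sum of the weights of $F$ at a fixed point $p$ is then $-\kappa\psi(p)$ plus a constant. Comparing a minimum with a maximum shows that $\kappa>0$ if $T$ acts nontrivially on $F$. In particular $c_1=k_0x$, and after translating $\psi$ we have the \textbf{weight sum formula}
\begin{equation}\label{wsf}
\sum_{w\text{ at }p}w=-k_0\,\psi(p).
\end{equation}

For a weight $w$, let $M^w$ be the fixed set of the kernel of the character $w$. If two fixed points $p,p'$ lie in the same component of $M^w$, then their multisets of weights agree modulo $w$, and $\psi(p')-\psi(p)\in\Z w$; see \cite[Lemma 2.6]{T} and \cite[Section 4]{GLS}.

For $0\neq\xi\in\mathfrak t$ and a critical component $F$ of $\psi^\xi=\langle\psi,\xi\rangle$, let $\lambda_F$ be the complex rank of the negative normal bundle. Since $\psi^\xi$ is a perfect Morse--Bott function,
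\begin{equation}\label{b2}
1=b_2(M_{\min})+\#\{F:\lambda_F=1\}.
\end{equation}
The next lemma is a Morse--Bott version of \cite[Lemma 3.1]{T} and \cite[Lemma 5.1]{GLS}.

\begin{lemma}\label{lem:one}
Suppose that $\lambda_F=1$. Then $\psi^\xi$ attains its minimum at a single point $v$, and all critical components other than $v$ and $F$ lie strictly above $F$. The negative normal bundle of $F$ has first Chern class $x|_F$, and its weight at a $T$-fixed point $r\in F$ is $\psi(v)-\psi(r)$.
\end{lemma}

\begin{proof}
By \eqref{b2} the minimum is a point $v$, and all components other than $v,F$ have $\lambda\ge2$. Passing such a component does not change $H^2_T(\,\cdot\,;\Z)$ of the sublevel set. The kernel of $H^2_T(M;\Z)\to H^2_T(v;\Z)$ is generated by an extension $\hat x$ of $x$, with $\hat x(p)=\psi(v)-\psi(p)$ at each fixed point. It follows that $\hat x$ vanishes on every component $G\ne F$ which is not above $F$, and so $G=v$. It also follows that $\pm\hat x$ is the class defined by the Thom class of the negative normal bundle of $F$. Evaluation on $\xi$ shows that the sign is $+$.
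\end{proof}

Applying the lemma to $\xi$ and $-\xi$ gives the following (compare \cite[Lemmas 3.3 and 4.4]{L2}).

\begin{cor}\label{cor:large}
Let $F$ be a critical component of $\psi^\xi$.
\begin{enumerate}
\item If $\dim F=6$, the only other critical component is a point, and $c_1(F)=(k_0-1)x|_F$.
\item If $\dim F=4$ and $F$ is not extremal, the only other critical components are two points, and $c_1(F)=(k_0-2)x|_F$.
\end{enumerate}
\end{cor}

\subsection{Circle actions and their multigraphs}\label{sec:circle}
Let $T=S^1$ act with isolated fixed points, and write $h=\psi$. There is one fixed point $p_i$ with $\lambda=i$ for each $i=0,1,3,4$, and there are $b$ fixed points with $\lambda=2$, which we call \textbf{middle points}. Put $h_i=h(p_i)$. By Lemma~\ref{lem:one},
\begin{equation}\label{order}
h_0<h_1<h(q)<h_3<h_4\qquad\text{for every middle point }q,
\end{equation}
and the negative weight at $p_1$ is $-a$, where $a=h_1-h_0$.

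\begin{lemma}[Jang--Tolman \cite{JT}]\label{lem:JT}
Let a circle act on a closed almost complex manifold with isolated fixed points. The weights can be paired into edges, each going from a point $p$ with a weight $w>0$ to a point $p'$ with the weight $-w$, so that $p$ and $p'$ lie in one component $N$ of the fixed set of $\Z_w$, and $T_{p'}N$ has exactly one more negative weight than $T_pN$.
\end{lemma}

We fix such a multigraph. It has $8+2b$ edges, one of which goes from $p_0$ to $p_1$ and has weight $a$. The \textbf{degree} of an edge $e$ is the integer $\deg e=(h(p')-h(p))/w$. By \cite{GS} (see \cite[Lemma 3.1 and Section 6]{GLS}),
\begin{equation}\label{sumdeg}
k_0\sum_e\deg e=c_1c_3[M]=52-2b.
\end{equation}
We also use that the intersection form on $H^4(M;\R)$ is positive definite, a result of Lindsay (see \cite[Proposition 3.3]{GLS}).

\subsection{Actions with five or six fixed points}

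\begin{theorem}\label{thm:known}
Consider an effective Hamiltonian torus action on a closed symplectic $8$-manifold.
\begin{enumerate}
\item \cite{GS}, \cite[Theorem 1.1]{JT}. A circle action with five fixed points has the weights of a linear action on $\CP^4$.
\item \cite[Main Theorem]{GLS}. A $T^2$-action with six fixed points has the weights of an action on one of the models $Q,W,V$.
\item \cite[Sections 4.1 and 7.1]{GLS}. So does a circle action with six fixed points, provided that no $6$-dimensional isotropy submanifold contains all six of them.
\end{enumerate}
\end{theorem}

Part (3) is not displayed as a theorem in \cite{GLS}, but it is what the proof of (2) establishes. Section 4.1 there constructs a positive multigraph for a circle action under the proviso in (3). Section 7.1 lists the circle actions with such a multigraph, and finds that each has the weights of a subcircle of a model.

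\section{Existence of positive multigraphs}\label{sec:pos}

In this section and the next we are in the setting of Section~\ref{sec:circle}. We identify the restriction of an equivariant class to a fixed point with a number, and write $e_p$ for the product of the weights at $p$.

\begin{proposition}\label{prop:divisor}
Suppose that $b\ge2$, and let $D$ be a $6$-dimensional component of $M^{\Z_m}$. Then the fixed points in $D$ are exactly $p_0,p_1,p_3,p_4$.
\end{proposition}

\begin{proof}
Since $D$ is symplectic, it is Poincar\'e dual to $\varepsilon x$ with $\varepsilon>0$. Its equivariant dual therefore restricts to $\nu(p)=\varepsilon(c-h(p))$ for some $c\in\R$. This number is the normal weight of $D$ if $p\in D$, and is zero otherwise. So $D$ contains exactly the fixed points with $h\neq c$. The number of negative weights of $T_pD$ is $\lambda_p$ below the level $c$, and $\lambda_p-1$ above it.

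If $c\le h_1$, then $b_2(D)=b$ and $b_4(D)=1$, contradicting Poincar\'e duality. The case $c\ge h_3$ is symmetric, so $h_1<c<h_3$. By duality again, the numbers of middle points below and above $c$ are equal, say to $n$. We must show that $n=0$.

Suppose that $n\ge1$. The reduced orbifold $D_c$ arises from a weighted projective plane by one weighted blow-up and $n$ weighted blow-downs. Hence $b_2(D_c)=2-n$, and as $D_c$ is symplectic, $n=b_2(D_c)=1$. Let $q$ and $q'$ be the middle points below and above $c$.

The classes in $H^2_{S^1}(D;\R)$ which restrict to affine functions of $h$ form a plane. So a nonzero one, with restrictions $\ell(h(p))$, maps to zero in $H^2(D_c;\R)$. By \cite{TW}, a class in the kernel of the Kirwan map is the sum of a class vanishing at the fixed points above $c$ and a class vanishing at those below $c$. Push the first summand forward to $M$. We get a class $\alpha\in H^4_{S^1}(M;\R)$ which vanishes at the fixed points outside $S=\{p_0,p_1,q\}$, and equals $f(h(p))$ on $S$, where $f(t)=\varepsilon(c-t)\ell(t)$. Localization gives
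\begin{equation}\label{loc}
\sum_{p\in S}\frac{f(h(p))}{e_p}=\sum_{p\in S}\frac{h(p)f(h(p))}{e_p}=0 .
\end{equation}
Therefore, for some constant $\kappa$,
\[
\frac{f(h(p))}{e_p}=\frac{\kappa}{\prod_{r\in S\setminus\{p\}}(h(p)-h(r))}\qquad(p\in S),
\]
and $\kappa\neq0$ because $\ell\ne0$. The two denominators have the same sign, so $\ell(h(q))$ has the sign of $\kappa$. By localization and Lagrange interpolation,
\[
\int_M\alpha\, x^2=\kappa\neq0,\qquad \int_M\alpha^2=-\kappa\,\varepsilon\,\ell',
\]
where $\ell'$ is the slope of $\ell$. The intersection form is positive definite, so $\kappa\ell'<0$. Thus $\ell$ has a unique zero $t_0$, and $t_0>h(q)$. Reversing the action gives $t_0<h(q')$.

By the Duistermaat--Heckman formula, the volume of the nonempty reduced space $D_{t_0}$ is a constant multiple of $\sum_{p\in S}(t_0-h(p))^2\nu(p)/e_p$. This sum vanishes by \eqref{loc}, a contradiction.
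\end{proof}

\begin{cor}\label{cor:pos}
Suppose that $b\ge2$. Then every edge has positive degree. Moreover $b\le11$, and $b=2$ if $k_0\ge3$.
\end{cor}

\begin{proof}
The submanifold $N$ attached to an edge in Lemma~\ref{lem:JT} is $M$ itself, or is as in Proposition~\ref{prop:divisor}, or has dimension at most four. In each case a fixed point with more negative weights in $N$ has a larger value of $h$. So the degree is positive. By \eqref{sumdeg}, the number $52-2b$ is a multiple of $k_0$ and is at least $k_0(8+2b)$. This gives $b\le11$ in general and $b\le2$ if $k_0\ge4$. If $k_0=3$ it gives $b\le3$ and $b\equiv2\pmod 3$.
\end{proof}

\section{Circle actions of index two}\label{sec:two}

The goal of this section is the following bound.

\begin{theorem}\label{thm:two}
If $k_0=2$, then $b\le2$.
\end{theorem}

We assume throughout the section that $k_0=2$ and $b\ge3$.

\subsection{Consequences of rigidity}
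Put $\epsilon_p=(-1)^{\lambda_p}$. We call $p_1,p_3$ \textbf{odd}, and the other $b+2$ fixed points \textbf{even}. With $w$ running over the weights at $p$, define
\[
\rho_p=\frac12\sum|w|,\qquad m_p=\max|w|,\qquad\delta_p=m_p-\rho_p,\qquad E_p=\frac{t^{\rho_p}}{\prod(1-t^{|w|})}.
\]
We expand $E_p$ at $t=0$. Note that at most one weight at $p$ has $|w|\ge\rho_p$. By \eqref{wsf},
\[
\rho_-:=\rho_{p_0}=\rho_{p_1}=-h_0,\qquad \rho_+:=\rho_{p_3}=\rho_{p_4}=h_4 .
\]

The manifold $M$ is spin. The equivariant index of its Dirac operator vanishes \cite{AH}. The equivariant index of the Dirac operator twisted by $TM\otimes\C$ is constant, as conjectured by Witten and proved by Taubes and Bott--Taubes \cite{BT}. In dimension eight this constant is $24\hat A(M)-\operatorname{sign}(M)$, which here is $-b$. The fixed point formula turns these two statements into
\begin{equation}\label{I}
\sum_p\epsilon_pE_p=0
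\end{equation}
and $\sum_p\epsilon_pE_p\sum_w(t^w+t^{-w})=-b$. Write $\sim$ for equality up to positive powers of $t$. The second identity gives
\begin{equation}\label{II}
\sum_p\epsilon_p\,t^{-m_p}E_p\sim-b .
\end{equation}
The term of $p$ begins with $\epsilon_pt^{-\delta_p}$. There are only two odd points and $b\ge3$, so
\begin{equation}\label{maxdelta}
\max_p\delta_p\ \text{ is positive, and is attained at an odd and at an even point.}
\end{equation}
Combining \eqref{I} and \eqref{II} we get, for every integer $s$,
\begin{equation}\label{J}
\sum_p\epsilon_p\,(t^{-s}-t^{-m_p})E_p\sim b .
\end{equation}

A \textbf{twin} of an odd point is an even point whose weights have the same absolute values. The terms of an odd point and its twin cancel in \eqref{I}, \eqref{II} and \eqref{J}.

\begin{lemma}\label{lem:X}
Let $o,o'$ be the two odd points. Suppose that $\delta_o>0$, and put $s=m_o$. Suppose also that either $\rho_{o'}>\max(s,m_{o'})$, or $o'$ has a twin; in the second case discard $o'$ and this twin. Then some remaining even point $p$ has $m_p>s$ and $\delta_p\ge0$.
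\end{lemma}

\begin{proof}
Assume not. In \eqref{J}, the points with $m_p=s$ contribute zero. The point $o'$, if it was not discarded, and the even points with $m_p>s$ contribute only positive powers. An even point with $m_p<s$ contributes a series with leading term $t^{\rho_p-s}$. Hence all points of this last kind have $\rho_p\ge s$, and exactly $b$ of them have $\rho_p=s$.

Two even points are left. One is the discarded twin, or else the extremum which has the same value of $\rho$ as $o'$. Call the other $r$. By \eqref{I},
\[
E_o-E_r=b\,t^s+\text{higher terms}.
\]
So $\rho_r=\rho_o<s$, and this forces $m_r=s$. Let $y_1,y_2,y_3$ and $y'_1,y'_2,y'_3$ be the absolute values of the other weights at $o$ and at $r$. Then $\sum y_i=\sum y_i'$, and
\[
\prod(1-t^{y_i})^{-1}-\prod(1-t^{y_i'})^{-1}=b\,t^{\delta_o}+\text{higher terms}.
\]
The leading term on the left is $(n-n')t^y$, where $y$ is the least number whose multiplicities $n,n'$ in the two triples differ. Since $b\ge3$, all the $y_i$ equal $\delta_o$ and all the $y_i'$ are larger. This contradicts $\sum y_i=\sum y_i'$.
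\end{proof}

\subsection{A count of signs}
Let $\theta>0$ be such that $w\theta\notin\Z$ for all weights $w$. We call a fixed point $p$ \textbf{$\theta$-odd} if $\sum_{w\text{ at }p}\lfloor w\theta\rfloor$ is odd. For $\theta<1/m_p$ this just means that $p$ is odd.

\begin{lemma}\label{lem:signs}
Exactly two fixed points are $\theta$-odd. If $\theta$ is close to $1/w$, then every edge of weight $w$ has exactly one $\theta$-odd endpoint.
\end{lemma}

\begin{proof}
The first claim holds for small $\theta$. Let $\theta_0=j/m$ be in lowest terms, and let $N$ be a component of $M^{\Z_m}$, of dimension $2n$. At the fixed points of $N$, the weights and the values of $h$ agree modulo $m$. Hence the parity of
\[
\sum\lfloor w\theta_0\rfloor=-2h(p)\theta_0-\sum\{w\theta_0\}
\]
is the same at all of them. If $T_pN$ has $i$ negative weights, then $\sum\lfloor w\theta\rfloor$ is smaller than this integer by $i$ just after $\theta_0$, and by $n-i$ just before. By Poincar\'e duality for $N$, the number of $\theta$-odd points in $N$ does not change at $\theta_0$. The second claim follows from the same computation and Lemma~\ref{lem:JT}.
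\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}
Let $e$ be an edge of largest weight $L$. Compare the other three weights at its two ends, which agree modulo $L$. Those equal to $\pm L$ are the same at both ends, by Lemma~\ref{lem:JT}. Each of the others is either unchanged, or changes by $\pm L$ and changes sign. By \eqref{wsf} the number of changes is even. So one end of $e$ is odd and the other is even. Reversing the action if necessary, we may assume that the odd end is $p_1$.

\smallskip
\emph{Step 1: the other end of $e$.}
Suppose that no weight changes. Then $p_1$ has a twin, and \eqref{II} gives $\delta_{p_3}>0$. Lemma~\ref{lem:X} yields another even point $p$ with $m_p>m_{p_3}$ and $\delta_p\ge0$. For $\theta$ just above $1/m_p$, both $p$ and $p_3$ are $\theta$-odd, and so is either $p_1$ or its twin. This contradicts Lemma~\ref{lem:signs}.

So two weights change sign. In particular $e$ does not come from $p_0$, and it starts at $p_1$. Write the weights at $p_1$ as $\{L,-a,c,c'\}$. Up to exchanging $c$ and $c'$, the edge $e$ ends either at $p_4$, with weights $\{-L,-a,c-L,c'-L\}$, or at a middle point $q$ with weights
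\[
\{-L,\,-z,\,y,\,c\},\qquad y=L-a>0,\quad z=L-c'>0 .
\]
In the first case $\rho_-+\rho_+=2L+a$. In the second case $h(q)=h_1+L=L+a-\rho_-$. The two edges leaving $q$ have positive degree, so
\begin{equation}\label{heights}
\rho_+\ge h(q)+y=2L-\rho_-,\qquad \rho_+\ge h(q)+c=\rho_--c'.
\end{equation}
Thus $\rho_-+\rho_+\ge2L$ in both cases.

If $\rho_-<L$, then $\rho_+>L$, and Lemma~\ref{lem:X} with $o=p_1$ produces a weight larger than $L$. Hence $\delta_{p_1}\le0$. By \eqref{maxdelta}, $\delta:=\delta_{p_3}$ is positive and is the largest of the $\delta_p$. Put $s=m_{p_3}$. Then $\rho_+<s\le L$, and so $\rho_->L$. Lemma~\ref{lem:X} with $o=p_3$ gives an even point $p^*$ with
\[
m_{p^*}>s,\qquad\delta_{p^*}\ge0 .
\]
In particular $s<L$. Also $m_{p_4}\le s$, because $\delta_{p_4}\le\delta$. Therefore $e$ ends at $q$. By \eqref{heights}, $z<\rho_--c'\le\rho_+<s$.

\smallskip
\emph{Step 2: every edge other than $e$ has weight at most $s$.}
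Let $L'$ be the largest weight of such an edge, and suppose that $L'>s$. From $L'\ge c'$ and $L'>z$ we get $L'>L/2$. Take $\theta$ just below $1/L'$. The $\theta$-odd points are $p_3$ and $p_1$ if $L'=L$, and are $p_3$ and $q$ if $L'<L$. By Lemma~\ref{lem:signs}, every edge of weight $L'$ contains $p_1$ in the first case, and $q$ in the second.

The edge of weight $c$ leaving $q$ does not contain $p_1$. If $c=L'<L$, the edge of weight $c$ leaving $p_1$ does not contain $q$, since $z<L'$. So $c<L'$ in both cases. As $a,c'<L$, the only possibility left is $L'=y<L$. Then $a,z,c<y$.

Let $r$ be the end of the edge of weight $y$ leaving $q$. The weights at $r$ have absolute value at most $y$, and agree with those at $q$ modulo $y$. So they are respectively at least
\begin{equation}\label{p4}
-y,\quad-a,\quad-z,\quad c-y .
\end{equation}
The sum of these four numbers is the sum of the weights at $q$ minus $2y$. By \eqref{wsf} and positivity of the degree, they are the weights at $r$. Hence $r=p_4$ and $m_{p_4}=y>s$, a contradiction.

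\smallskip
\emph{Step 3: the weights at $p_4$.}
By Step 2, $p^*=q$. So $\delta_q\ge0$, and the definition of $\delta_q$ gives
\[
a=z+c+2\delta_q,\qquad c'=y+c+2\delta_q .
\]
In particular $y<c'\le s$, and $c$ is the smallest positive weight at $p_1$.

We claim that $y\ge a+c$. Besides the weight $a$, the point $p_0$ has a weight $a'\equiv L\pmod a$. By Step 2, $a'<L$, so $a'\le y<s$. The Todd genus gives
\[
\sum_p\prod_{w\text{ at }p}(1-t^w)^{-1}=1 .
\]
The terms of the even points have nonnegative coefficients, and those of $p_0$ are at least those of $(1-t^a)^{-1}+t^{a'}$. The term of $p_1$ is $-t^a(1-t^a)^{-1}+O(t^{a+c})$, and that of $p_3$ is $O(t^s)$. Hence $a'\ge a+c$, which proves the claim.

Since $\rho_->\rho_+$, the leading term of \eqref{I} shows that $\rho_p>\rho_+$ for every even $p\ne p_4$. For $p=q$ this reads $h_4<h(q)+y+c$. So the edge of weight $y$ leaving $q$ has degree one, and its end $r$ satisfies $h_4-h(r)<c$. A positive weight at $r$ would therefore be less than $c$. But the least positive residues of $-L,-z,c$ modulo $y$ are $y-a$, $y-z$ and $c$, and all three are at least $c$. Hence $r=p_4$, and its weights are respectively at most the numbers \eqref{p4}. By \eqref{wsf} they equal these numbers. We conclude that
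\[
\rho_+=h(q)+y=\rho_q-c,\qquad m_{p_4}=y,\qquad\delta_{p_4}<0 .
\]

\smallskip
\emph{Step 4: the contradiction.}
By \eqref{maxdelta}, some even point $p$ has $\delta_p=\delta$. It is not $p_4$, so $\rho_p>\rho_+$ and $m_p>s$. Thus $p=q$, and $L-s=\rho_q-\rho_+=c$. The numbers $L,y,a,y-c$ all exceed $\delta$. Therefore
\[
(t^{-s}-t^{-L})E_q\sim-\frac{t^{-\delta}}{1-t^z},\qquad
(t^{-s}-t^{-y})E_{p_4}\sim\frac{t^{-\delta}}{1-t^z},
\]
and these two terms cancel in \eqref{J}. The points $p_0$ and $p_1$ contribute only positive powers, and $p_3$ contributes zero. Each of the other $b-1$ middle points contributes zero or a series with leading coefficient $1$. Their sum cannot have leading term $b$. This contradicts \eqref{J}. \qed

\section{Torus actions of index one}\label{sec:one}

\begin{theorem}\label{thm:one}
If $\dim T=2$ and the fixed points are isolated, then $k_0\ne1$.
\end{theorem}

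We assume throughout the section that $\dim T=2$, that the fixed points are isolated, and that $k_0=1$. In formulas we write $p$ for $\psi(p)$. Let $\Delta=\psi(M)$.

\subsection{Spokes and chords}
Call a pair $(v,r)$ of fixed points a \textbf{spoke} if, for some $\xi$, exactly one weight at $r$ is negative on $\xi$ and $v$ is the minimum of $\psi^\xi$. By Lemma~\ref{lem:one}, $v$ is a vertex of $\Delta$, and this weight is $-w$, where $w=r-v$. The component of $M^w$ through $r$ has its minimum at $v$. Lemma~\ref{lem:JT}, applied to this component, shows that $w$ is a weight at $v$. The weights at $v$ and $r$ agree modulo $w$.

Every weight is tangent to a critical component $F$ of $\psi^\xi$, where $\xi\neq0$ annihilates the weight. Since $k_0=1$, neither case of Corollary~\ref{cor:large} can occur. This leaves three types of $F$.

\begin{itemize}
\item \emph{A sphere over a side of $\Delta$}, with fixed points $p,p'$. Perturbing $\xi$, we see that $(p,p')$ and $(p',p)$ are spokes.
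\item \emph{A $4$-manifold over a side of $\Delta$.} By \eqref{b2} it has three fixed points: the ends $p,p'$ of the side, and a point $z$ between them. The pairs $(p,z)$ and $(p',z)$ are spokes. The remaining weights of $F$ at $p$ and $p'$ are opposite, and localization of $\int_F1=0$ shows that they are $\pm(p'-p)$.
\item \emph{A non-extremal sphere}, with fixed points $r,r'$. We call it a \textbf{chord}. It has $\lambda_F=1$ for one of $\pm\xi$, so there is a vertex $v$ such that $(v,r)$ and $(v,r')$ are spokes.
\end{itemize}

\begin{lemma}\label{lem:rotate}
Let $(v,r)$ be a spoke and $w=r-v$. Suppose that an open half-plane bounded by $\R w$ contains a weight at $r$ (equivalently, at $v$). Let $u$ be a weight at $r$ in this half-plane which makes the smallest angle with $-w$. Then:
\begin{enumerate}
\item $u$ is tangent to a chord from $r$ to a point $r'=r+\mu u$, with $\mu\in\Z_{>0}$;
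\item $(v,r')$ is a spoke, so $w'=w+\mu u$ is a weight at $v$;
\item $v$ has weights of the forms $u+dw$ and $-u+d'w'$ with $d,d'\in\Z$, and $d,d'\ge1$ for all such weights;
\item no weight at $v$ is parallel to $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $\eta\in\mathfrak t$ by $\eta(w)=1$ and $\eta(u)=0$, and let $\xi$ be as in the definition of a spoke. Let $f=\alpha w+\beta u$ be a weight at $r$ other than $-w$. If $\beta>0$, then $\alpha\ge0$ by the choice of $u$. If $\beta\le0$, then $\alpha\ge0$ because $\xi(f)\ge0$, $\xi(u)\ge0$ and $\xi(w)>0$. So the critical component of $\psi^\eta$ through $r$ has $\lambda=1$, and it must be a chord. By Lemma~\ref{lem:one}, the minimum of $\psi^\eta$ is the single point $r-w=v$. This gives (1) and (2). The weights in (3) exist by the congruences along the two spokes. The remaining claims hold because $\eta$ is positive on all weights at $v$.
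\end{proof}

\subsection{A largest weight}
Fix $\xi$ taking distinct values on distinct weights. Let $w$ be the weight on which it is largest, and normalize so that $\xi(w)=1$. Weights occur in opposite pairs, so $|\xi|<1$ on all weights other than $\pm w$. Let $p$ be a fixed point with weight $w$, and let $F$ be the component above which is tangent to it.

If $F$ is a chord from $p$ to $p+\mu w$, then $\mu w$ is the difference of the weights of two spokes, neither of them parallel to $w$. So $\mu=1$. If $F$ is $4$-dimensional, then $w$ joins the two ends of the side. In all cases, then, $F$ contains a fixed point $p'=p+w$ with weight $-w$. The other weights at $p$ and $p'$ are different from $\pm w$, and can be matched in pairs $(f,f-dw)$. The three integers $d$ lie in $\{-1,0,1\}$, and by \eqref{wsf} their sum is $-1$.

We can choose the matching so that one $d$ equals $1$. For a sphere over a side this follows from Lemma~\ref{lem:rotate}(3). In the other two cases a third fixed point $z$ is joined to $p$ and $p'$ by spokes, and we match $z-p$ with $z-p'$. So the three integers are $1,-1,-1$, and the weights are
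\begin{equation}\label{ends}
\{w,\,g,\,n_1,\,n_2\}\ \text{ at }p,\qquad\{-w,\,-g',\,n_1+w,\,n_2+w\}\ \text{ at }p',
\end{equation}
where
\[
g+g'=w,\qquad\xi(g)>0,\qquad\xi(g')>0,\qquad-1<\xi(n_i)<0 .
\]
These signs show that $(g,-g')$ is the only possible matched pair with $d\ge1$. A chord has weights on both sides of its line, so Lemma~\ref{lem:rotate}(3) implies:
\begin{equation}\label{notspoke}
\text{if $F$ is a chord, then neither $(p,p')$ nor $(p',p)$ is a spoke.}
\end{equation}

Suppose that $F$ is a sphere over a side. Apply Lemma~\ref{lem:rotate} to $(p,p')$ and to $(p',p)$. We get a chord from $p'$ to $p'-\mu g'$, and a chord from $p$ to $p+\bar\mu g$. If $\mu=1$, the end $z=p+g$ of the first chord forms a spoke with $p$, so it is also the end of the second chord, and $\bar\mu=1$. The converse holds by symmetry.

We are therefore in one of two cases.
\begin{itemize}
\item[(A)] There is a fixed point $z=p+g$ with weights $\{-g,g',f_1,f_2\}$, and one of the following holds:
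\begin{itemize}
\item[(A1)] $F$ is a chord, and $(z,p)$, $(z,p')$ are spokes;
\item[(A2)] $F$ is $4$-dimensional, and $(p,z)$, $(p',z)$ are spokes in $F$;
\item[(A3)] $F$ is a sphere over a side, and $(p,z)$, $(p',z)$ are spokes along chords.
\end{itemize}
\item[(B)] $F$ is a sphere over a side, and $\mu,\bar\mu\ge2$.
\end{itemize}

\subsection{Proof of Theorem~\ref{thm:one}}

\emph{Case} (A). Since $w\equiv g'$ modulo $g$, the pairs $\{f_1,f_2\}$ and $\{n_1,n_2\}$ agree modulo $g$. We claim that, after renumbering,
\begin{equation}\label{f1}
f_1=n_1-dg\qquad\text{for an integer }d\ge1 .
\end{equation}
Suppose first that an open half-plane bounded by $\R g$ contains a weight at $p$ but does not contain $w$. Then \eqref{f1} is Lemma~\ref{lem:rotate}(3) for the spoke between $p$ and $z$. Such a half-plane always exists in (A2) and (A3).

If there is none, we are in (A1), and $p,z$ lie over one side of $\Delta$. If the manifold over that side is $4$-dimensional, then $p$ is its middle fixed point, and its remaining weights at $p$ and $z$ satisfy \eqref{f1} with $d=1$. If it is a sphere, apply Lemma~\ref{lem:rotate} to the spoke $(p,z)$. The weight $u$ is not $g'$, since otherwise $(p,p')$ would be a spoke, against \eqref{notspoke}. So $u$ is one of the $f_i$, and \eqref{f1} follows.

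By \eqref{wsf}, $f_1+f_2=n_1+n_2+2g$. This vector is not zero: in (A1) because $z$ is a vertex, and in (A2) and (A3) because it points from the side $\psi(F)$ into $\Delta$. So $(f_1,f_2)\ne(-w,w)$, and hence
\begin{equation}\label{lt2}
\xi(f_2-f_1)<2 .
\end{equation}
Exchanging the roles of $p$ and $p'$ in \eqref{f1}, we find that one of the $f_i$ equals $n_j+w+d'g'$ with $d'\ge1$. This weight is positive on $\xi$ while $f_1$ is negative, so
\[
f_2=n_j+w+d'g'=n_2+(d+2)g .
\]
If $j=1$, then $\xi(f_2-f_1)=1+d\,\xi(g)+d'\xi(g')\ge2$, against \eqref{lt2}. Hence $j=2$, and
\begin{equation}\label{par}
(d+1)g=(d'+1)g' .
\end{equation}
So $g$ is parallel to $w$, and we are in (A2). Here $f_1$ and $f_2$ are the weights $u$ given by Lemma~\ref{lem:rotate} for $(p,z)$ and $(p',z)$.

Let $\eta$ be an inward normal to the side $\psi(F)$. If $\eta(n_1)\neq\eta(n_2)$, the normal bundle of $F$ splits into two equivariant line bundles. Since $b_2(F)=1$, the weight of each is an affine function of $\psi$. By \eqref{ends} this gives $f_1=n_1+g$, against \eqref{f1}. So $n_1,n_2,f_1,f_2$ all have the same value on $\eta$, and both applications of Lemma~\ref{lem:rotate} have $\mu=1$. Thus $g+f_1$ is the weight of a spoke at $p$, and $f_2-g'$ is a weight at $p'$. We may therefore run the argument above with $n_1=g+f_1$ and $d=d'=1$. Then \eqref{par} gives $g=g'=w/2$, and
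\[
f_2-f_1=n_2-n_1+2w .
\]
By \eqref{lt2}, $n_2-n_1$ is a negative multiple of $w$. So $n_2$ is the only weight at $p$ in the open half-plane which is bounded by $\R n_1$ and does not contain $w$. Apply Lemma~\ref{lem:rotate} to this half-plane and the spoke of weight $n_1$. By (2), $u$ is parallel to $n_2-n_1$, hence to $w$. This contradicts (4).

\smallskip
\emph{Case} (B). By symmetry we may assume that $\mu\ge\bar\mu$. Use coordinates in which $w=(1,0)$ and $-g'=(0,1)$, so that $g=(1,1)$. By Lemma~\ref{lem:rotate}(2) and (3), there are integers $d,\bar d\ge1$ such that
\begin{align*}
&(1,\mu)\ \text{ and }\ (d,\,d\mu-1)&&\text{are weights at }p,\\
&(\bar\mu-1,\bar\mu)\ \text{ and }\ (\bar d(\bar\mu-1)-1,\,\bar d\bar\mu-1)&&\text{are weights at }p'.
\end{align*}
The weight $(1,\mu)$ is one of the $n_i$, so $\xi(g')>1/\mu$. The weight $(\bar\mu-1,\bar\mu)$ is one of the $n_i+w$, so $\xi(g)>1/\bar\mu$. Adding these inequalities gives $\mu\ge3$. Hence
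\[
\{n_1,n_2\}=\{(1,\mu),\,(d,\,d\mu-1)\}.
\]
One of these two vectors is $(\bar\mu-2,\bar\mu)$. As $\bar\mu\le\mu$, either $\mu=\bar\mu=3$, or $\mu=4$, $\bar\mu=3$ and $d=1$. The other vector must then be $(2\bar d-2,\,3\bar d-1)$. This excludes $\mu=4$, and gives $d=\bar d=2$. So the weights are
\[
\{(1,0),(1,1),(2,5),(1,3)\}\ \text{ at }p,\qquad\{(-1,0),(0,1),(3,5),(2,3)\}\ \text{ at }p'.
\]

Let $r=p+(1,3)$ be the end of the chord from $p'$. The weights at $r$ include $(-1,-3)$ and $(0,-1)$. They agree with those at $p$ modulo $(1,3)$, and with those at $p'$ modulo $(0,1)$. So the other two are
\[
\{(2,3),(3,7)\}\qquad\text{or}\qquad\{(3,6),(2,4)\}.
\]
The weights at $p$ show that $p$ and $r$ are the fixed points of a sphere over a side. Apply Lemma~\ref{lem:rotate} to the spoke $(r,p)$, for which $u=(2,5)$. By (2), the point $r$ has a weight $w'=(2j-1,\,5j-3)$ with $j\ge1$, and this must be $(3,7)$. By (3), it has a weight $(3i-2,\,7i-5)$ with $i\ge1$. But the first coordinates of the weights at $r$ are $-1,0,2,3$. This contradiction completes the proof. \qed

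\section{Proof of the Main Theorem and of Theorem~\ref{thm:circle}}

\subsection{Fixed components of positive dimension}

\begin{proposition}\label{prop:nonisolated}
Suppose that $\dim T=2$ and that $M^T$ is not finite. Then either $k_0=5$ and $M$ has the isotropy data of an action on the model $\CP^4$, or $k_0=4$ and $M$ has those of an action on the model $Q$.
\end{proposition}

\begin{proof}
Suppose first that some $\psi^\xi$ has a $6$-dimensional critical component $F$. By Corollary~\ref{cor:large}, the only other one is a point $v$. This situation was treated by Delzant \cite{D}. The circle generated by $\xi$ acts freely outside $F\cup\{v\}$. A regular level set is, $T$-equivariantly, both a sphere in $T_vM$ and the normal circle bundle of $F$. So $M$ has the isotropy data of $\mathbb P(\C\oplus T_vM)$, and $k_0=5$.

Assume from now on that there is no such component. Then every fixed component of positive dimension is a surface with three pairwise independent weights. Let $\Sigma$ be one of them. One of its weights, say $u$, has the other two on opposite sides of $\R u$. Take $\xi\ne0$ with $\xi(u)=0$. The critical component $F\supset\Sigma$ is $4$-dimensional and not extremal. By Corollary~\ref{cor:large} the other critical components are two points $v_\pm$, and $c_1(F)=(k_0-2)x|_F$. As before, we write a fixed component for its image under $\psi$.

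Let $r$ be a fixed component in $F$. By Lemma~\ref{lem:one}, its weights normal to $F$ are $v_\pm-r$, and the corresponding line bundles have first Chern class $x|_r$. Let $N$ be the component of $M^{r-v_-}$ containing $r$. If $r$ is a surface, then $N$ is a $4$-manifold with fixed set $\{v_-\}\cup r$. So $N$ is $\CP^2$ and $r$ is a line in it \cite{Ka}. Hence $\int_rx=1$, and $r-v_-$ is a weight at $v_-$ of multiplicity two. If $r$ is a point, then $N$ is a sphere, or a $4$-manifold with extrema $v_\pm$. Its fixed points are isolated, and by Lemma~\ref{lem:JT}, $r-v_-$ is a weight at $v_-$. The same statements hold for $v_+$.

The torus acts on $F$ through the character $u$, with minimum $\Sigma$. The sphere $\Sigma$ has self-intersection $k_0-4$ in $F$.

If $F^T$ consists of $\Sigma$ and one point $r$, then $F$ is $\CP^2$, $k_0=5$ and $r=\Sigma+u$. By \eqref{wsf}, the fourth weight at $v_\pm$ is $v_\mp-v_\pm$. These are the isotropy data of a linear action on $\CP^4$.

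Otherwise $F$ contains a second fixed surface, or two fixed points at different levels. In both cases we have found all four weights at $v_\pm$, and each has the form $r-v_\pm$ with $r\subset F$. Evaluating \eqref{wsf} on $\xi$ at $v_-$ and $v_+$ gives $k_0=4$. Suppose that $F$ has a non-extremal fixed point, and let $r=\Sigma+lu$ be a lowest one. Its weights in $F$ are $-u$ and $ju$, where $j$ and $l$ are positive integers. Since $c_1(F)=2x|_F$ we get $2l=2-j$, which is impossible. So $F^T$ consists of two spheres $\Sigma$ and $\Sigma'=\Sigma+u$, each of self-intersection zero in $F$. Finally, \eqref{wsf} gives $\Sigma'=-\Sigma$ and $v_+=-v_-$. These are the isotropy data of the quadric $z_1z_2+z_3z_4+z_5z_6=0$, with weights $\pm\Sigma,\pm\Sigma,\pm v_+$ on the coordinates.
\end{proof}

\subsection{Cohomology rings and Chern classes}

\begin{lemma}\label{lem:ring}
Suppose that $M$ has the isotropy data of a model $X$, and that either the fixed points are isolated or we are in the situation of Proposition~\ref{prop:nonisolated}. Then $M$ and $X$ have the same index, and there are isomorphisms of their equivariant and ordinary integral cohomology rings which preserve the Chern classes.
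\end{lemma}

\begin{proof}
For isolated fixed points the index is determined by the weights, by \eqref{wsf} and $h_1-h_0=a$. In the other case it was computed above.

Both $H^*_T(M;\Z)$ and $H_T^*(X;\Z)$ are free $H^*(BT;\Z)$-modules of the same rank, embedded in the equivariant cohomology of the common fixed set. The pairing given by the localization formula is perfect on each of them. So if one contains the other, they are equal. It therefore suffices to find generators of $H^*_T(X;\Z)$ which also lie in $H^*_T(M;\Z)$. Generation can be checked in ordinary cohomology.

The equivariant Chern classes and the extensions of $x$ lie in both rings. For $\CP^4$ this is enough. For $Q$ with fixed spheres, add the class of a plane $N$ from the proof of Proposition~\ref{prop:nonisolated}.

For six isolated fixed points, choose a generic direction, and add the Kirwan classes (see \cite[Section 2.2]{GLS}) of $p_4$, of $p_3$ and of a highest middle point. They are supported on at most three fixed points, and their values there are determined by localization. The first two generate $H^8$ and $H^6$. For $W$, the classes $x^2$ and $c_2$ generate $H^4$, since their Gram determinant is $5\cdot97-22^2=1$. For $Q$ and $V$, the group $H^4$ has an orthonormal basis $\zeta_2,\zeta_2'$ whose sum is $x^2$, respectively $c_2-2x^2$, and the third Kirwan class has square one. This is computed in \cite[Section 5]{GLS} for one direction, and the symmetries of the two GKM graphs permute the chambers of generic directions transitively. So these classes generate $H^4$.

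Dividing by the ideal generated by $H^2(BT;\Z)$ gives the ordinary statement.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:circle}]
Part (1) follows from Corollary~\ref{cor:pos} and Theorem~\ref{thm:two}. For (2), if $b=1$ we apply Theorem~\ref{thm:known}(1). If $b=2$, Proposition~\ref{prop:divisor} verifies the proviso of Theorem~\ref{thm:known}(3). In both cases $M$ has the weights of a model, and Lemma~\ref{lem:ring} gives the rest. Part (3) follows from (2) and Corollary~\ref{cor:pos}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
If the fixed set is not finite, apply Proposition~\ref{prop:nonisolated} and Lemma~\ref{lem:ring}. Suppose that it is finite. By Theorem~\ref{thm:one}, $k_0\ge2$. A generic circle in $T$ has the same fixed points, so $b\le2$ by Theorem~\ref{thm:circle}(1).

If $b=2$, then $M$ has the weights of a model by Theorem~\ref{thm:known}(2). If $b=1$, Theorem~\ref{thm:known}(1) shows that, for every generic circle, the weights at a fixed point $p$ are the restrictions of the four vectors $\psi(r)-\psi(p)$ with $r\ne p$. These vectors are therefore the weights of $T$ at $p$, as for a linear action on $\CP^4$. Lemma~\ref{lem:ring} completes the proof.
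\end{proof}

\end{document}
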